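\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathsf{REV}}
\newcommand{\srev}{\mathsf{SREV}}
\newcommand{\brev}{\mathsf{BREV}}
\newcommand{\drev}{\mathsf{DREV}}
\newcommand{\bvcg}{\mathsf{BVCG}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On Bundling Correlated Items:\\ Tight Guarantees and a Sharp Threshold for Determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
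\maketitle

\begin{abstract}
A monopolist sells $m$ items to an additive buyer. If the values are independent, the better of selling separately ($\srev$) and selling the grand bundle ($\brev$) is within a constant factor of the optimal revenue ($\rev$). If they are correlated, no deterministic mechanism has any guarantee. We show that classical shape conditions on the \emph{joint} distribution can replace independence, and we find the exact approximation ratios.

For every log-concave distribution, with any number of items and any correlation, the grand bundle earns at least $e^{-1/e}\approx 69.2\%$ of the optimal revenue. This is tight, even for $\max\{\srev,\brev\}$ and independent exponential items. More generally, we determine the ratio of bundling on Borell's scale of $(-\lambda)$-concave distributions. It is given by an explicit formula for $0\le\lambda\le1$, and equals $2$ at $\lambda=1$, the multivariate regularity condition of Caplin and Nalebuff. For every $\lambda>1$, lotteries can beat all deterministic mechanisms by an unbounded factor, already with two items.

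The upper bounds follow from one inequality, which uses only how the probability of an upper set decays under scaling. It also extends Huang's Bulow--Klemperer theorem for bundling to a large class of correlated values, applies to non-additive buyers, and gives a constant-factor approximation for any number of bidders.
\end{abstract}

\section{Introduction}

One item is sold optimally to one buyer by posting a price~\cite{Mye81}. With several items, the optimal mechanism may be an infinite menu of lotteries~\cite{DDT17}. Much recent work therefore asks how much revenue a seller keeps if she uses a simple deterministic mechanism instead.

The answer has so far turned on independence. For independent values, the better of separate selling and grand bundling is a constant-factor approximation~\cite{BILW20}. Giannakopoulos and Hahn~\cite{GH26} recently placed this constant in $[2.19,2.5]$. For correlated values, deterministic mechanisms may earn an arbitrarily small fraction of the optimum, even with two items~\cite{BCKW15,HN19}. Yet values for related goods are typically correlated, and the distributions behind the negative results look nothing like those used in economic models. We ask which joint distributions admit a guarantee for a deterministic mechanism, and what the exact guarantee is. We answer both questions on the standard scale of multivariate concavity conditions, which place no restriction on the strength or sign of the correlations.

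\subsection{Related Work}

\paragraph{Independent items}
Hart and Nisan~\cite{HN17} began the comparison of $\srev$ and $\brev$ with $\rev$. Building on~\cite{LY13}, Babaioff et al.~\cite{BILW20} proved that $\rev\le6\max\{\srev,\brev\}$. The factor was reduced to $5.2$ in~\cite{MS21}, to $1+\pi^2/6$ in~\cite{Hua26} and to $2.5$ in~\cite{GH26}. Lower bounds appear in~\cite{Rub16,Hua26,GH26}. For many bidders, constant factors were obtained in~\cite{Yao15,CDW21}.

The work closest to ours is that of Huang~\cite{Hua26}. For independent regular items, he proves that $\rev$ is at most the revenue of a second-price auction for the grand bundle with two bidders. Hence $\rev\le2\,\brev$, and he shows that this is tight. His proof studies the total value minus the buyer's utility, and bounds the variation of this function one coordinate at a time, using independence. We take this function from him and analyse it without independence.

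\paragraph{Correlated items}
Constant factors are known for common base values~\cite{CMS15,BILW20} and some other linear combinations of independent variables~\cite{BDHS15}. For Markov random fields, the guarantees deteriorate with the strength of the dependence~\cite{CO21,LPS24}. For light tails one can also compare with welfare. The value $S$ of the grand bundle under a log-concave distribution has a monotone hazard rate (MHR), and so $\rev\le\E[S]\le e\cdot\brev$; see~\cite{DRY15}. On the scale studied here this argument gives the factor $(1-\lambda)^{-1/\lambda}$~\cite{SS19}, which is infinite at $\lambda=1$.

\paragraph{Multivariate regularity}
The scale of $s$-concave measures is due to Borell~\cite{Bor75}. Caplin and Nalebuff~\cite{CN91} brought it to economics, assuming that the density $f$ of an $m$-dimensional type makes $f^{-1/(m+1)}$ convex. For $m=1$ this implies Myerson regularity~\cite{Ewe13}. The scaling property behind our proofs (Definition~\ref{def:R}) also has known special cases. For $\lambda=0$ it is the multivariate increasing-failure-rate-average property of Block and Savits~\cite{BS80}. For $m=1$ and $\lambda=1$ it is the quasi-regularity of Feng and Jin~\cite{FJ24}.

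\subsection{Our Results and Techniques}

Let $\lambda\ge0$. A value vector $X\in\R_+^m$ with density $f$ is \emph{jointly $\lambda$-regular} if $f^{-\lambda/(1+m\lambda)}$ is convex; for $\lambda=0$ we require that $f$ be log-concave. Section~\ref{sec:regular} gives the definition without a density. The case $\lambda=0$ includes every Gaussian conditioned on $\R_+^m$ and the uniform distribution on any convex set. The case $\lambda=1$, which we call \emph{jointly regular}, is the condition of~\cite{CN91}. It also includes multivariate Pareto and Cauchy distributions on $\R_+^m$, whose welfare is infinite.

Write $S=X_1+\dots+X_m$. For $\lambda\in[0,1]$ put
\begin{equation}\label{eq:rho}
r_\lambda=(1-\lambda)^{1/\lambda-1},\qquad \rho(\lambda)=(1+\lambda r_\lambda)^{1/\lambda},
\end{equation}
with the endpoint values given by continuity: $r_0=1/e$, $r_1=1$, $\rho(0)=e^{1/e}\approx1.445$ and $\rho(1)=2$.

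\begin{theorem}[Exact Ratio of Bundling]\label{th:main}
Let $\lambda\in[0,1]$ and let $X$ be jointly $\lambda$-regular, with any number of items. Then
\[
\P\big[S\ge\rev(X)\big]\ge\frac1{\rho(\lambda)},\qquad\text{and so}\qquad \rev(X)\le\rho(\lambda)\cdot\brev(X).
\]
For every $\lambda\in[0,1]$ the ratio $\rho(\lambda)$ is attained with two items. Moreover, the supremum of $\rev/\max\{\srev,\brev\}$ over log-concave distributions is exactly $e^{1/e}$, and it is approached by independent exponential items.
\end{theorem}

For $\lambda=1$, this says that no mechanism earns more than the median value of the grand bundle. Beyond $\lambda=1$ every guarantee disappears. Let $\drev$ denote the optimal deterministic revenue.

\begin{theorem}[Threshold for Determinism]\label{th:threshold}
For every $\lambda>1$, the ratio $\rev/\drev$ is unbounded over jointly $\lambda$-regular distributions of two items.
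\end{theorem}

\paragraph{Factor models}
Independent heavy-tailed items need not be jointly regular, so Theorem~\ref{th:main} and Huang's theorem are incomparable. The next result contains the factor $2$ of both. Call a Borel map $T:\R_+^d\to\R_+^m$ \emph{admissible} if it is nondecreasing and $T(\kappa z)\le\kappa T(z)$ for all $\kappa\ge1$. Nonnegative linear maps, nondecreasing concave maps, maxima and their compositions are admissible. A \emph{regular factor model} is a vector $X=T(Z^1,\dots,Z^k)$, where $T$ is admissible and the blocks $Z^i$ are independent, each being one of the following:
\begin{itemize}
\item a regular random variable;
\item a jointly regular vector;
\item a log-normal vector with any correlation matrix, whose logarithms have standard deviations at most $\sqrt{8/\pi}\approx1.596$.
\end{itemize}

\begin{theorem}[Bulow--Klemperer for Correlated Items]\label{th:factor}
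If $X$ is a regular factor model and $S'$ is an independent copy of $S$, then
\[
\rev(X)\le\E\big[\min\{S,S'\}\big]\le2\,\brev(X).
\]
The factor $2$ is tight, even for $\max\{\srev,\brev\}$. If every block is an MHR variable or a log-concave vector, then $\rev\le\frac32\brev$. If in addition $T$ is linear, then $\rev\le e^{1/e}\,\brev$.
\end{theorem}

Thus, in the spirit of~\cite{BK96}, a second-price auction for the bundle with one extra bidder earns at least the optimal revenue. Pricing the bundle at a single sample earns at least half of it. Neither mechanism needs to know the correlations. (For linear $T$ and scalar blocks, the first inequality also follows from~\cite{Hua26}, by treating the factors as items.) Table~\ref{tab} summarizes the bounds, and Proposition~\ref{prop:nonadd} extends them to non-additive buyers.

\begin{table}[t]
\centering
\caption{The worst-case ratio $\rev/\brev$ over instances with any number of items. The entries in the middle column are exact.}\label{tab}
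\small
\begin{tabular}{lcc}
\toprule
Values & This paper & Best earlier bound known to us\\
\midrule
Log-concave & $e^{1/e}$ & $e$ (via welfare)\\
Independent MHR & $e^{1/e}$ & $2$ \cite{Hua26}\\
Jointly $\lambda$-regular, $0<\lambda<1$ & $\rho(\lambda)$ & $(1-\lambda)^{-1/\lambda}$ (via welfare)\\
Jointly regular & $2$ & none\\
Regular factor models & $2$ & $2$ for independent items \cite{Hua26}\\
Jointly $\lambda$-regular, $\lambda>1$ & $\infty$, also for $\drev$ & ---\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Many bidders}
With several bidders, let $\rev$ be the optimal Bayesian revenue, $\srev$ the revenue of separate optimal auctions, and $\bvcg$ that of the VCG auction with optimal entry fees~\cite{Yao15}.

\begin{theorem}[Many Bidders]\label{th:many}
For any number of independent additive bidders, each of whose value vectors is a regular factor model,
$\rev\le6\,\srev+4\,\bvcg$.
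\end{theorem}

\paragraph{The master inequality}
Let $u$ be the buyer's utility and $w=S-u$. The function $w$ is nondecreasing, and truthfulness bounds the payment by $w$ minus its rate of growth when all values are scaled up together. The expectation of this growth rate depends only on how the probabilities of the upper sets $\{w>t\}$ respond to scaling. Concavity of the measure controls that response in every dimension, by an inclusion of sets of the kind used in Borell's lemma. The outcome is a bound on $\rev$ that depends on the law of $S$ alone (Proposition~\ref{prop:master}).

\paragraph{Scope}
We do not determine the ratio of $\max\{\srev,\brev\}$ for independent items with arbitrary irregular distributions, which is the main question left in~\cite{GH26}. We also make no claim that the constants in Theorem~\ref{th:many} are tight.

\section{Model and Notation}

Vectors are compared coordinatewise, $x\wedge y$ is the coordinatewise minimum, and $x_+$ is the positive part. A set $A\subseteq\R_+^m$ is an \emph{upper set} if $y\ge x\in A$ implies $y\in A$. The buyer's values form a random vector $X\in\R_+^m$, and $S(x)=\sum_jx_j$.

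\subsection{Selling Mechanisms}

A mechanism consists of Borel maps $a:\R_+^m\to[0,1]^m$ and $p:\R_+^m\to\R$. It is \emph{truthful} if
\[
u(x):=a(x)\cdot x-p(x)\ \ge\ \max\{0,\ a(z)\cdot x-p(z)\}\qquad\text{for all }x,z.
\]
Taking $x=0$ gives $p(0)\le0$ and $p\ge p(0)$. Subtracting $p(0)$ from all payments preserves truthfulness and does not lower revenue. We therefore assume that $p(0)=0$ and $p\ge0$. The optimal revenue $\rev(X)$ is the supremum of $\E[p(X)]$ over truthful mechanisms.

\subsection{Simple Deterministic Auctions}

For a scalar $Z\ge0$ we have $\rev(Z)=\sup_tt\,\P[Z\ge t]$. Set $\srev(X)=\sum_j\rev(X_j)$ and $\brev(X)=\rev(S)$. Restricting to allocations in $\{0,1\}^m$ defines $\drev(X)$. Since $\P[Z>t]\le\min\{1,\rev(Z)/t\}$, an independent copy $Z'$ of $Z$ satisfies
\begin{equation}\label{eq:min}
\E[\min\{Z,Z'\}]=\int_0^\infty\P[Z>t]^2\dd t\le2\,\rev(Z).
\end{equation}

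\subsection{Regular Distributions}\label{sec:regular}

For $\lambda\ge0$ define the mutually inverse decreasing functions
\[
H(q)=\frac{q^{-\lambda}-1}{\lambda}\quad(0\le q\le1),\qquad G(y)=(1+\lambda y)^{-1/\lambda}\quad(0\le y\le\infty).
\]
Here $H(0)=\infty$, and at $\lambda=0$ we read $H(q)=\ln(1/q)$ and $G(y)=e^{-y}$. A scalar $Z\ge0$ is \emph{$\lambda$-regular} if $y\mapsto H(\P[Z\ge y])$ is convex on $[0,\infty)$. The case $\lambda=0$ is MHR, and $\lambda=1$ is Myerson regularity.

\begin{definition}[Joint Regularity]\label{def:joint}
A vector $X\in\R_+^m$ is \emph{jointly $\lambda$-regular} if, for all $\theta\in(0,1)$ and all Borel sets with $C\supseteq\theta A+(1-\theta)B$,
\[
H(\P[X\in C])\le\theta H(\P[X\in A])+(1-\theta)H(\P[X\in B]).
\]
\end{definition}

This says that the law of $X$ is $(-\lambda)$-concave. The property is preserved by affine maps with nonnegative image, and it weakens as $\lambda$ grows. We use Borell's theorem~\cite{Bor75}: if $X$ has a density $f$ on $\R^m$ such that $f^{-\lambda/(1+m\lambda)}$ is convex (with value $\infty$ where $f=0$), or $f$ is log-concave and $\lambda=0$, then $X$ is jointly $\lambda$-regular. Applying Definition~\ref{def:joint} to the sets $\{S\ge y\}$ shows that $S$ is $\lambda$-regular whenever $X$ is jointly $\lambda$-regular.

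\section{Correlated Values: A Scaling Approach}

Throughout Sections~3 and~4 we have $\lambda\in[0,1]$. Let
\[
I(q)=q\cdot\frac{1-q^\lambda}{\lambda},\qquad \psi(q)=\big(q-I(q)\big)_+,\qquad \varphi_\kappa(q)=G(\kappa H(q)),
\]
where $I(q)=q\ln(1/q)$ for $\lambda=0$. The function $\psi$ is nondecreasing, $\psi(0)=0$ and $\psi(1)=1$. It equals $q^2$ for $\lambda=1$ and $q(1+\ln q)_+$ for $\lambda=0$. Direct differentiation gives
\begin{equation}\label{eq:flow}
H'(q)I(q)=-H(q),\qquad I(G(y))=-yG'(y),\qquad \kappa\,\partial_\kappa\varphi_\kappa(q)=-I(\varphi_\kappa(q)).
\end{equation}

\subsection{Scaling Upper Sets}

\begin{definition}\label{def:R}
A vector $X\in\R_+^m$ belongs to the class $\RR_\lambda$ if, for every Borel upper set $A$ and every $\kappa\ge1$,
\[
H(\P[X\in\kappa A])\ge\kappa\,H(\P[X\in A]),\qquad\text{equivalently}\qquad \P[X\in\kappa A]\le\varphi_\kappa(\P[X\in A]).
\]
\end{definition}

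\begin{proposition}\label{prop:class}
The class $\RR_\lambda$ has the following properties.
\begin{enumerate}
\item[(a)] It contains all jointly $\lambda$-regular vectors and all $\lambda$-regular scalars.
\item[(b)] If $Z\in\RR_\lambda$ and $T$ is admissible, then $T(Z)\in\RR_\lambda$.
\item[(c)] If $X,Z\in\RR_\lambda$ are independent, then $(X,Z)\in\RR_\lambda$.
\item[(d)] $\RR_1$ contains every log-normal vector whose logarithms have standard deviations at most $\sqrt{8/\pi}$.
\end{enumerate}
In particular, every regular factor model lies in $\RR_1$.
\end{proposition}

\begin{proof}
(a) Let $\kappa>1$. Since $A$ is an upper set,
\[
A\ \supseteq\ \tfrac1\kappa\,(\kappa A)+\big(1-\tfrac1\kappa\big)\R_+^m .
\]
Apply Definition~\ref{def:joint} and use $H(1)=0$. For a scalar, the convex function $\Lambda(y)=H(\P[Z\ge y])$ vanishes at $0$, so $\Lambda(\kappa y)\ge\kappa\Lambda(y)$. This handles closed rays, and open rays follow by taking limits.

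(b) The set $T^{-1}(A)$ is an upper set. If $T(z)\in\kappa A$, then $T(z/\kappa)\ge T(z)/\kappa\in A$. Hence $T^{-1}(\kappa A)\subseteq\kappa T^{-1}(A)$, and the claim follows.

Parts (c) and (d) are proved in Appendix~\ref{app:class}.
\end{proof}

\subsection{The Master Inequality}

We first isolate the analytic step, which we use three times.

\begin{lemma}\label{lem:key}
Let $X\in\RR_\lambda$ take values in $\R_+^d$, and let $w:\R_+^d\to\R_+$ be Borel and nondecreasing. Let $\pi$ be a random variable that is bounded below. Suppose that for some $\kappa_0>1$,
\begin{equation}\label{eq:hyp}
w(\kappa X)\le\kappa\,w(X)-(\kappa-1)\,\pi\qquad\text{for all }\kappa\in(1,\kappa_0).
\end{equation}
Then $\E[\pi]\le\int_0^\infty\psi(\P[w(X)>t])\dd t$.
\end{lemma}

\begin{proof}
Fix $M>0$ and put $w_M=\min\{w,M\}$. Then
\begin{equation}\label{eq:trunc}
\min\{\pi,M\}\le\frac{\kappa\,w_M(X)-w_M(\kappa X)}{\kappa-1}.
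\end{equation}
Indeed, if $w(X)\le M$ this follows from~\eqref{eq:hyp}. Otherwise $w_M(X)=w_M(\kappa X)=M$, and the right side equals $M$.

Write $q_t=\P[w(X)>t]$. The set $A=\{x:w(\kappa x)>t\}$ is an upper set, and $\kappa A=\{w>t\}$. Definition~\ref{def:R} therefore gives $\P[w(\kappa X)>t]\ge\varphi_{1/\kappa}(q_t)$. Taking expectations in~\eqref{eq:trunc},
\[
\E[\min\{\pi,M\}]\le\int_0^M\Big(q_t-\frac{\varphi_{1/\kappa}(q_t)-q_t}{\kappa-1}\Big)\dd t .
\]
The integrand is at most $1$. By~\eqref{eq:flow} it tends to $q_t-I(q_t)\le\psi(q_t)$ as $\kappa\downarrow1$. Apply the reverse Fatou lemma, and then let $M\to\infty$.
\end{proof}

\begin{proposition}[Master Inequality]\label{prop:master}
If $X\in\RR_\lambda$, then
\begin{equation}\label{eq:master}
\rev(X)\le\int_0^\infty\psi\big(\P[S>t]\big)\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Fix a truthful mechanism and, as in~\cite{Hua26}, let
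\[
w(x)=S(x)-u(x)=\min_z\big[(\one-a(z))\cdot x+p(z)\big].
\]
The second form shows that $w$ is nonnegative, nondecreasing and continuous. The first shows that $w\le S$. Using the report $z=x$ for the type $\kappa x$ gives
\[
w(\kappa x)\le\kappa(\one-a(x))\cdot x+p(x)=\kappa\,w(x)-(\kappa-1)\,p(x).
\]
Apply Lemma~\ref{lem:key} with $\pi=p(X)$, and use that $\psi$ is nondecreasing.
\end{proof}

\section{Approximation Ratios of Simple Deterministic Auctions}

\subsection{Upper Bounds}

When $S$ is itself $\lambda$-regular, the integral in~\eqref{eq:master} is at most a fixed quantile of $S$.

\begin{lemma}\label{lem:scalar}
If $S$ is $\lambda$-regular, then there is a price $P$ such that
\[
\int_0^\infty\psi(\P[S>t])\dd t\le P\qquad\text{and}\qquad\P[S\ge P]\ge\frac1{\rho(\lambda)}.
\]
\end{lemma}

\begin{proof}
Write $r=r_\lambda$, so that $G(r)=1/\rho(\lambda)$. By~\eqref{eq:flow}, $G-I(G)$ is the derivative of $yG(y)$. This derivative is positive exactly when $(1-\lambda)y<1$. Hence
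\begin{equation}\label{eq:gp}
\int_0^\infty\psi(G(y))\dd y=\sup_y\,yG(y)=r .
\end{equation}

The function $\Lambda(y)=H(\P[S\ge y])$ is convex, nondecreasing and left-continuous. It satisfies $\Lambda(0)=0$ and tends to $\infty$. Let $P$ be the largest $y$ with $\Lambda(y)\le r$. Then $\P[S\ge P]\ge G(r)$, which is the second claim.

If $\Lambda=\infty$ on $(P,\infty)$, the first claim follows from $\psi\le1$ and $\psi(0)=0$. Otherwise, convexity gives $P>0$ and $\Lambda(P)=r$. Take a supporting line of $\Lambda$ at $P$, with slope $1/c$. Since $\Lambda(0)=0$, this slope is at least $r/P$, so $D:=P-cr\ge0$. Thus $\Lambda(y)\ge(y-D)_+/c$ for all $y$. By~\eqref{eq:gp},
\[
\int_0^\infty\psi(\P[S>t])\dd t\le D+c\int_0^\infty\psi(G(y))\dd y=D+cr=P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
We have $X\in\RR_\lambda$ by Proposition~\ref{prop:class}(a), and $S$ is $\lambda$-regular. Proposition~\ref{prop:master} and Lemma~\ref{lem:scalar} give $\rev(X)\le P$. So the bundle, priced at $\rev(X)$, sells with probability at least $1/\rho(\lambda)$.
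\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:factor}]
We have $X\in\RR_1$ by Proposition~\ref{prop:class}. For $\lambda=1$ the right side of~\eqref{eq:master} is $\E[\min\{S,S'\}]$, and~\eqref{eq:min} applies.

If all blocks are MHR or log-concave, then $X\in\RR_0$. Substituting $\P[S>t]\le\min\{1,\brev/t\}$ into~\eqref{eq:master} gives
\[
\rev\le\brev\cdot\Big(1+\int_{1/e}^1\frac{1+\ln q}{q}\dd q\Big)=\frac32\,\brev .
\]
If $T$ is also linear, then $S$ is a sum of independent MHR variables. Such a sum is MHR~\cite{BMP63}, so Lemma~\ref{lem:scalar} gives the factor $e^{1/e}$.
\end{proof}

\subsection{Tightness}

The following examples complete the proofs of Theorems~\ref{th:main} and~\ref{th:factor}. For $\lambda=1$ they are essentially those of~\cite{Hua26,Rub16}.

\paragraph{Bundling}
Let $Z$ have tail $G$, put $r=r_\lambda$ and $D=1-(1-\lambda)r$, and let $X=(D,Z)$. The density of $Z$ is $(1+\lambda y)^{-1/\lambda-1}$, or $e^{-y}$ for $\lambda=0$. So $Z$ is jointly $\lambda$-regular by Borell's theorem, and so is its affine image $X$. By~\eqref{eq:gp}, selling separately earns $D+r$.

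The bundle price $D+y$ earns $(D+y)G(y)$ for $y\ge0$, and prices below $D$ earn less than $D$. The derivative of $(D+y)G(y)$ has the sign of $1+\lambda y-(D+y)=(1-\lambda)(r-y)$. Hence $\brev=(D+r)G(r)$, and $\rev/\brev\ge\rho(\lambda)$.

\paragraph{The better of the two}
Replace the first item by $N$ iid items, independent of $Z$, whose sum $\Gamma_N$ tends to $D$ in $L^1$. Selling these items as one bundle and $Z$ separately gives $\liminf_N\rev\ge D+r$.

Let $W=(\Gamma_N-D)_+$. For any price $t$ we have $t\le(t-W)_++W$. Conditioning on $W$ gives
\[
t\,\P[\Gamma_N+Z\ge t]\le t\,\P[D+Z\ge t-W]\le\rev(D+Z)+\E[W].
\]
Hence $\limsup_N\brev\le(D+r)/\rho(\lambda)$. It remains to make $\srev$ small.

For $\lambda=0$, take exponential items with mean $D/N$. Then $\srev=(D+1)/e<0.61$, while $(D+r)/\rho(0)=e^{-1/e}>0.69$. So the ratio tends to $e^{1/e}$.

For $\lambda=1$, take copies of the regular variable $\min\{1+Z,K\}/(N(1+\ln K))$. Then $\srev=1+1/(1+\ln K)$. Letting $N\to\infty$ and then $K\to\infty$ gives the ratio $2$.

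\subsection{Non-Additive Buyers}

Now let the buyer have a valuation $v:2^{[m]}\to\R_+$ with $v(\emptyset)=0$ and $v(B)\le v([m])$ for all $B$. A mechanism assigns to each such valuation a lottery $\alpha(v)$ over bundles and a payment $p(v)$, normalized as before. Put $S=v([m])$ and define the \emph{shortfall vector} $L(v)=(v([m])-v(B))_{B\subseteq[m]}$.

\begin{proposition}\label{prop:nonadd}
If $L(v)\in\RR_\lambda$, then~\eqref{eq:master} holds. In particular:
\begin{enumerate}
\item[(a)] if $v$ is jointly $\lambda$-regular as a vector in $\R_+^{2^m}$, then $\rev\le\rho(\lambda)\,\brev$;
\item[(b)] if $v(B)=\sum_{\emptyset\ne C\subseteq B}Z_C$ and $(Z_C)_C$ is a regular factor model, then $\rev\le2\,\brev$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z\in\R_+^{2^m}$ let $w(z)=\inf_{v'}[\alpha(v')\cdot z+p(v')]$. This function is nonnegative, nondecreasing and continuous. At $z=L(v)$, truthfulness shows that the infimum is attained at $v'=v$. Its value is $S$ minus the buyer's utility, and so is at most $S$. Hence~\eqref{eq:hyp} holds with $\pi=p(v)$, and Lemma~\ref{lem:key} applies.

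In (a), both $L(v)$ and $S$ are nonnegative linear images of $v$, so they are jointly $\lambda$-regular, and Lemma~\ref{lem:scalar} applies. In (b), $L(v)$ is an admissible linear function of $(Z_C)_C$, and~\eqref{eq:min} applies.
\end{proof}

Part (b) allows complementarities of any order. With irregular weights, the loss of $\max\{\srev,\brev\}$ grows with the degree of complementarity~\cite{EFFTW21}.

\subsection{Many Bidders}

Let the bidders have independent value vectors $X_1,\dots,X_n\in\R_+^m$, and let $\beta_{ij}=\max_{k\ne i}X_{kj}$, or $0$ if $n=1$. In the VCG auction with entry fees, bidder $i$ is quoted a fee that depends on $\beta_i$. If she pays it, she buys each item $j$ with $X_{ij}>\beta_{ij}$ at the price $\beta_{ij}$. This auction is deterministic and dominant-strategy truthful. She enters when her surplus $U_i=\sum_j(X_{ij}-\beta_{ij})_+$ covers the fee, so
\begin{equation}\label{eq:bvcg}
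\bvcg\ge\sum_i\E\Big[\sup_t\,t\,\P[U_i\ge t\mid\beta_i]\Big].
\end{equation}
The proof below combines Lemma~\ref{lem:key} with two standard devices. These are thresholds drawn from an independent profile~\cite{CDW21}, and Nisan's trick of discounting all prices (see~\cite{CHK07}).

\begin{proof}[Proof of Theorem~\ref{th:many}]
Fix a Bayesian truthful, interim individually rational auction. Bidder $i$'s interim rules $(a_i,p_i)$ form a truthful single-buyer mechanism, and we may assume that $p_i(0)=0$. Let $X'$ be an independent copy of the whole profile, with thresholds $\beta'_{ij}$.

Fix $i$ and $\varepsilon>0$, condition on $X'$, and drop the index $i$ from $a$ and $p$. Put $b=\beta'_i$, $\gamma=(1+\varepsilon)b$ and $Y(x)=(x-\gamma)_+$. Define
\[
w(x)=\inf_z\Big[(\one-a(z))\cdot Y(x)+\tfrac12p(z)\Big],\qquad \delta(x)=a(x)\cdot(x\wedge\gamma).
\]
The function $w$ is continuous and nondecreasing. Taking $z=0$ shows that $0\le w(x)\le\sum_j(x_j-b_j)_+$.

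Fix $x$, and let $z$ attain the infimum up to an error $\zeta>0$. Comparing $z$ with $x$ gives
\[
(a(x)-a(z))\cdot Y(x)\le\tfrac12(p(x)-p(z))+\zeta.
\]
Truthfulness and the identity $x=Y(x)+x\wedge\gamma$ give
\[
p(x)-p(z)\le(a(x)-a(z))\cdot Y(x)+\delta(x).
\]
Together these imply $\frac12p(z)\ge\frac12p(x)-\delta(x)-\zeta$. For $1<\kappa<1+\varepsilon$ we also have
\[
(\kappa x_j-\gamma_j)_+\le\kappa(x_j-\gamma_j)_++(\kappa-1)\gamma_j\one\{x_j>b_j\}.
\]
Use $z$ in the definition of $w(\kappa x)$ and let $\zeta\to0$. This yields
\[
w(\kappa x)\le\kappa\,w(x)-(\kappa-1)\Big(\tfrac12p(x)-\delta(x)-\sum_j\gamma_j\one\{x_j>b_j\}\Big).
\]
The last bracket is at least $-2\sum_j\gamma_j$, so Lemma~\ref{lem:key} applies with $\lambda=1$. Bound the resulting integral by~\eqref{eq:min}, average over $X'$, sum over $i$, and let $\varepsilon\to0$. Since $(X_i,\beta_i')$ has the same law as $(X_i,\beta_i)$, inequality~\eqref{eq:bvcg} gives
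\[
\frac12\sum_i\E[p_i(X_i)]\le2\,\bvcg+\sum_{i,j}\E\big[\beta_{ij}\one\{X_{ij}>\beta_{ij}\}\big]+\sum_{i,j}\E\big[a_{ij}(X_i)\min\{X_{ij},\beta'_{ij}\}\big].
\]

The first sum on the right is at most the revenue of separate second-price auctions, and so at most $\srev$. For the second, let $M_j=\max_iX_{ij}$ and $M_j'=\max_iX'_{ij}$. Since $X'$ is independent of the auction, we may replace $a_{ij}(X_i)$ by the ex-post allocation. Item $j$ is allocated at most once, so its total contribution is at most $\E[\min\{M_j,M_j'\}]\le2\sup_tt\,\P[M_j\ge t]$. The supremum is the revenue of an anonymous posted price for item $j$. The second sum is therefore at most $2\,\srev$.
\end{proof}

\section{Unbounded Gaps Beyond Joint Regularity}

We now prove Theorem~\ref{th:threshold}. A deterministic mechanism for two items has at most three positive prices, and each is paid only when $S$ is at least that price. So $\drev\le3\,\brev$, and it suffices to make $\rev/\brev$ large.

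As in~\cite{BCKW15,HN19}, we use many scales, each with its own direction and its own lottery. The new task is to fit these scales into a single density with the required convexity. Put $\alpha=1/\lambda\in(0,1)$. By Borell's theorem, any probability density proportional to $V^{-(2+\alpha)}$ with $V$ convex is jointly $\lambda$-regular.

\paragraph{Directions and lotteries}
Fix an even $N\ge2$, and put $R=5N^2$, $T=NR$ and $M=16R$. Consider the $N$ unit vectors with angles
\[
\frac{k\pi}{6N}+\frac\pi3\,\one\{k\text{ odd}\},\qquad k=0,\dots,N-1,
\]
and let $d_1,\dots,d_{T+1}\in\R_+^2$ run through them cyclically. Consecutive vectors make an angle in $[\pi/6,\pi/2]$. Distinct vectors make an angle of at least $\pi/(3N)$. Since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[0,\pi]$, their inner product is at most $1-1/R$.

Define $g_0=0$ and, for $1\le t\le T$,
\[
g_t=\frac{R+\lceil t/N\rceil}{2R}\,d_t\ \in[0,1]^2.
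\]
Then
\begin{equation}\label{eq:gap}
(g_t-g_i)\cdot d_t\ge\frac1{2R}\qquad\text{for all }0\le i<t\le T.
\end{equation}
This is clear for $i=0$. If $d_i=d_t$, then $g_i$ is shorter than $g_t$ by at least $1/(2R)$. Otherwise $g_i\cdot d_t\le|g_t|(1-1/R)$, and $|g_t|\ge1/2$.

\paragraph{The distribution}
For $1\le t\le T+1$ let $\sigma_t=M^t$, and define $L_t$ by
\begin{equation}\label{eq:L}
L_t^{1-\alpha}=M\sigma_t^{2+\alpha}.
\end{equation}
Note that $L_{t+1}\ge ML_t$. Let
\[
V(x)=1+\min\Big\{\sum_t\sigma_ty_t\ :\ x=\sum_ty_td_t,\ \ 0\le y_t\le L_t\Big\},
\]
with $V=\infty$ when there is no such representation. This function is convex, and it is finite exactly on a bounded polygon in $\R_+^2$. Let $\nu$ be the finite measure with density $V^{-(2+\alpha)}$. Normalizing $\nu$ scales all revenues by the same factor, so we work with $\nu$ itself.

\begin{claim}\label{cl:bundle}
For every $y>0$ we have $y\cdot\nu(S\ge y)\le204\lambda$.
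\end{claim}

The proof is in Appendix~\ref{app:claim}.

\paragraph{The mechanism}
Offer each lottery $g_t$, $1\le t\le T$, at the price $L_t/(8R)$. These prices increase with $t$. Consider the pairwise disjoint parallelograms
\[
E_t=\{yd_t+y'd_{t+1}\ :\ L_t/2\le y\le L_t,\ \ 0\le y'\le L_t/M\},\qquad 1\le t\le T.
\]
The area of $E_t$ is at least $L_t^2/(4M)$, and on $E_t$ we have $V\le1+2\sigma_tL_t\le3\sigma_tL_t$. By~\eqref{eq:L},
\[
\nu(E_t)\ge\frac{L_t^2}{108\,M\,(\sigma_tL_t)^{2+\alpha}}=\frac1{108\,L_t}.
\]
For $x\in E_t$ and $0\le i<t$, inequality~\eqref{eq:gap} gives
\[
(g_t-g_i)\cdot x\ge\frac{L_t}{4R}-\frac{L_t}{M}>\frac{L_t}{8R}.
\]
So a buyer in $E_t$ strictly prefers $g_t$ to every earlier option, including buying nothing. She therefore pays at least $L_t/(8R)$. The revenue is at least $T/(864R)=N/864$. By Claim~\ref{cl:bundle},
\[
\frac{\rev}{\drev}\ge\frac{N}{864\cdot3\cdot204\,\lambda},
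\]
which tends to infinity with $N$. This proves Theorem~\ref{th:threshold}.\qed

\section{Conclusion}

On Borell's scale, the worst-case loss of a single bundle price is exactly $\rho(\lambda)\le2$ for $\lambda\le1$, whatever the correlation. For $\lambda>1$ no deterministic mechanism has a bounded loss. For log-concave values, and for independent MHR values, the ratio of $\max\{\srev,\brev\}$ is exactly $e^{1/e}$.

Several questions remain. Our tight examples are sold optimally without lotteries, so the worst-case ratio $\rev/\drev$ for log-concave values may be well below $e^{1/e}$. The best constant for many bidders is open. Finally, we do not know whether bundling has a constant guarantee for every Gaussian copula with regular marginals, beyond the cases covered by Theorem~\ref{th:factor}.

\appendix
\section*{Appendix}

\section{Remainder of the Proof of Proposition~\ref{prop:class}}\label{app:class}

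\subsection{Independent Products}

For $\lambda=0$, part (c) is a result of Block and Savits~\cite{BS80}. Inequality~\eqref{eq:tensor} below is a case of the tensorization of $\Phi$-entropies (see~\cite{BLM13}), whose variance and entropy versions are used in~\cite{Hua26}. We include a direct proof.

\begin{lemma}\label{lem:diagram}
Let $B\subseteq[0,1]^2$ be downward closed, with area $q$, and let $\kappa\ge1$. Then the image of $B$ under $(s,t)\mapsto(\varphi_\kappa(s),\varphi_\kappa(t))$ has area at most $\varphi_\kappa(q)$.
\end{lemma}

\begin{proof}
The cases $q\in\{0,1\}$ are trivial, so assume $0<q<1$. Each $\varphi_\kappa$ is an increasing homeomorphism of $[0,1]$, and $\varphi_\kappa\circ\varphi_{\kappa'}=\varphi_{\kappa\kappa'}$. Let $B_\tau$ be the image for $\kappa=e^\tau$, and let $A(\tau)$ be its area. The function $A$ is continuous, with values in $(0,q]$.

Fix $\tau$. Let $c(s)$ and $r(t)$ be the lengths of the columns and rows of $B_\tau$. By~\eqref{eq:flow} and the continuity of $I$, we have $\varphi_{e^\varepsilon}(y)=y-\varepsilon I(y)+o(\varepsilon)$ uniformly in $y\in[0,1]$. Applying $\varphi_{e^\varepsilon}$ to the second coordinate thus lowers the area by $\varepsilon\int I(c)+o(\varepsilon)$. It also changes the row lengths by $O(\varepsilon)$ in $L^1$. Applying it next to the first coordinate lowers the area by $\varepsilon\int I(r)+o(\varepsilon)$. So the right derivative of $A$ is $-\int I(c)-\int I(r)$.

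Write $I(y)=y\,\eta(y)$. The function $\eta$ is convex and decreasing, and $\eta(c)+\eta(r)\ge\eta(cr)$. For $\lambda>0$ the last inequality is $(1-c^\lambda)(1-r^\lambda)\ge0$, and for $\lambda=0$ it is an equality. Also $\iint_{B_\tau}c(s)r(t)\le\int c\cdot\int r=A^2$. Jensen's inequality on $B_\tau$ gives
\begin{equation}\label{eq:tensor}
\int I(c)+\int I(r)=\iint_{B_\tau}\big(\eta(c(s))+\eta(r(t))\big)\ge\iint_{B_\tau}\eta\big(c(s)r(t)\big)\ge A\,\eta(A)=I(A).
\end{equation}
Since $H'<0$ and $H'I=-H$, the continuous function $e^{-\tau}H(A(\tau))$ has a nonnegative right derivative. Therefore $H(A(\tau))\ge e^\tau H(q)$, as claimed.
\end{proof}

To prove (c), let $A$ be a Borel upper set in the product space. Put $h(z)=\P[(X,z)\in A]$ and $g(t)=\P[h(Z)>t]$. The function $h$ is nondecreasing, and $\int_0^1g=\P[(X,Z)\in A]$. Apply Definition~\ref{def:R} first to $X$ and the sections of $A$, and then to $Z$ and the upper sets $\{h>t\}$:
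\[
\P[(X,Z)\in\kappa A]\le\E\big[\varphi_\kappa(h(Z/\kappa))\big]=\int_0^1\P[h(Z/\kappa)>t]\dd\varphi_\kappa(t)\le\int_0^1\varphi_\kappa(g(t))\dd\varphi_\kappa(t).
\]
The last integral is the area of the image of the region under the graph of $g$. By Lemma~\ref{lem:diagram}, it is at most $\varphi_\kappa(\P[(X,Z)\in A])$.\qed

\subsection{Log-Normal Vectors}

Let $\sigma=\sqrt{8/\pi}$. Write $X_j(\xi)=\exp(\mu_j+c_j\cdot\xi)$, where $\xi$ is a standard Gaussian vector and $|c_j|\le\sigma$. For an upper set $A$ and $\kappa\ge1$, put $q=\P[X\in A]$ and $q'=\P[X\in\kappa A]$. We may assume that $0<q'\le q<1$.

If $X(\xi)\in\kappa A$ and $|\xi'-\xi|\le(\ln\kappa)/\sigma$, then $X(\xi')\ge X(\xi)/\kappa$, and so $X(\xi')\in A$. Let $\Phi$ be the standard normal distribution function. The Gaussian isoperimetric inequality (see~\cite{BLM13}) states that the $t$-neighbourhood of a set of measure $\Phi(y)$ has measure at least $\Phi(y+t)$. Hence
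\[
\Phi^{-1}(q)\ge\Phi^{-1}(q')+\frac{\ln\kappa}{\sigma}.
\]
Comparing the Gaussian measure of a centred square with that of its inscribed disc gives $(2\Phi(y)-1)^2\ge1-e^{-y^2/2}$. Equivalently, $\Phi'\ge\sigma\,\Phi(1-\Phi)$. For $\lambda=1$, the function $\ln H(\Phi(y))=\ln\frac{1-\Phi(y)}{\Phi(y)}$ thus has derivative at most $-\sigma$. It follows that $H(q')\ge\kappa H(q)$.\qed

\section{Proof of Claim~\ref{cl:bundle}}\label{app:claim}

For $v>0$ define
\[
\ell_t(v)=\min\{L_t,v/\sigma_t\},\qquad W(v)=\sum_t\ell_t(v),\qquad Q(v)=\sum_{i<j}\ell_i(v)\ell_j(v).
\]
The set $\{V\le v\}$ lies in the zonotope $\sum_t[0,\ell_t(v)]\,d_t$. So its area is at most $Q(v)$, and $S\le\sqrt2\,W(v)$ on it. We first show that
\begin{equation}\label{eq:WQ}
W(v)\,Q(v)\le48\,v^{2+\alpha}\qquad\text{for all }v>0.
\end{equation}

The left side is constant for $v\ge\sigma_{T+1}L_{T+1}$. We may therefore assume that $\sigma_{t-1}L_{t-1}<v\le\sigma_tL_t$ for some $t$, where $\sigma_0=1$ and $L_0=0$. Put $a=L_{t-1}$ and $b=v/\sigma_t$, so that $a/M\le b\le L_t$. Summing geometric series,
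\[
\sum_{i<t}\ell_i\le2a,\qquad\sum_{i<t-1}\ell_i\le\frac{2a}M\le2b,\qquad\sum_{i\ge t}\ell_i\le2b,\qquad\sum_{i>t}\ell_i\le\frac{2b}M.
\]
Hence $W\le2(a+b)$ and $Q\le8ab+4b^2/M$, which gives
\[
WQ\le16a^2b+24ab^2+8b^3/M.
\]
It remains to bound each of $a^2b$, $ab^2$ and $b^3/M$ by $v^{2+\alpha}=(\sigma_tb)^{2+\alpha}$. For $b^3/M$ this follows from $b\le L_t$ and~\eqref{eq:L}. The other two vanish if $t=1$. If $t\ge2$, then~\eqref{eq:L} gives $a^{1-\alpha}=M^{-1-\alpha}\sigma_t^{2+\alpha}$. Since $a\le Mb$,
\[
a^2b\le a^{1-\alpha}(Mb)^{1+\alpha}b=v^{2+\alpha},\qquad ab^2\le a^{1-\alpha}(Mb)^\alpha b^2\le v^{2+\alpha}.
\]
This proves~\eqref{eq:WQ}.

Next, $Q(z)\le Q(v)(z/v)^2$ for $z\ge v$. Therefore
\[
\nu(V\ge v)\le(2+\alpha)\int_v^\infty z^{-3-\alpha}Q(z)\dd z\le\frac{2+\alpha}{\alpha}\,\frac{Q(v)}{v^{2+\alpha}}\le3\lambda\,\frac{Q(v)}{v^{2+\alpha}}.
\]
Finally, fix a price $y>0$. If $y>\sqrt2\sum_tL_t$, then $\nu(S\ge y)=0$. Otherwise let $v$ be the least solution of $\sqrt2\,W(v)=y$. Every point with $S\ge y$ has $V\ge v$. By~\eqref{eq:WQ},
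\[
y\cdot\nu(S\ge y)\le3\sqrt2\,\lambda\,\frac{W(v)Q(v)}{v^{2+\alpha}}\le144\sqrt2\,\lambda<204\lambda.
\]
This proves the claim.\qed

\begin{thebibliography}{EFFTW21}
\small
\bibitem[BCKW15]{BCKW15} P.~Briest, S.~Chawla, R.~Kleinberg, S.~M. Weinberg. Pricing lotteries. \emph{J. Econ. Theory} 156, 2015.
\bibitem[BDHS15]{BDHS15} M.~Bateni, S.~Dehghani, M.~Hajiaghayi, S.~Seddighin. Revenue maximization for selling multiple correlated items. \emph{ESA}, 2015.
\bibitem[BILW20]{BILW20} M.~Babaioff, N.~Immorlica, B.~Lucier, S.~M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. \emph{J. ACM} 67, 2020.
\bibitem[BK96]{BK96} J.~Bulow, P.~Klemperer. Auctions versus negotiations. \emph{Amer. Econ. Rev.} 86, 1996.
\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi, P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[BMP63]{BMP63} R.~E. Barlow, A.~W. Marshall, F.~Proschan. Properties of probability distributions with monotone hazard rate. \emph{Ann. Math. Statist.} 34, 1963.
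\bibitem[Bor75]{Bor75} C.~Borell. Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6, 1975.
\bibitem[BS80]{BS80} H.~W. Block, T.~H. Savits. Multivariate increasing failure rate average distributions. \emph{Ann. Probab.} 8, 1980.
\bibitem[CDW21]{CDW21} Y.~Cai, N.~R. Devanur, S.~M. Weinberg. A duality-based unified approach to Bayesian mechanism design. \emph{SIAM J. Comput.} 50, 2021.
\bibitem[CHK07]{CHK07} S.~Chawla, J.~D. Hartline, R.~Kleinberg. Algorithmic pricing via virtual valuations. \emph{EC}, 2007.
\bibitem[CMS15]{CMS15} S.~Chawla, D.~Malec, B.~Sivan. The power of randomness in Bayesian optimal mechanism design. \emph{Games Econ. Behav.} 91, 2015.
\bibitem[CN91]{CN91} A.~Caplin, B.~Nalebuff. Aggregation and imperfect competition: On the existence of equilibrium. \emph{Econometrica} 59, 1991.
\bibitem[CO21]{CO21} Y.~Cai, A.~Oikonomou. On simple mechanisms for dependent items. \emph{EC}, 2021.
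\bibitem[DDT17]{DDT17} C.~Daskalakis, A.~Deckelbaum, C.~Tzamos. Strong duality for a multiple-good monopolist. \emph{Econometrica} 85, 2017.
\bibitem[DRY15]{DRY15} P.~Dhangwatnotai, T.~Roughgarden, Q.~Yan. Revenue maximization with a single sample. \emph{Games Econ. Behav.} 91, 2015.
\bibitem[EFFTW21]{EFFTW21} A.~Eden, M.~Feldman, O.~Friedler, I.~Talgam-Cohen, S.~M. Weinberg. A simple and approximately optimal mechanism for a buyer with complements. \emph{Oper. Res.} 69, 2021.
\bibitem[FJ24]{FJ24} Y.~Feng, Y.~Jin. Beyond regularity: Simple versus optimal mechanisms, revisited. arXiv preprint, 2024.
\bibitem[GH26]{GH26} Y.~Giannakopoulos, J.~Hahn. On the power of determinism in multi-item auctions. arXiv:2609.35711, 2026.
\bibitem[HN17]{HN17} S.~Hart, N.~Nisan. Approximate revenue maximization with multiple items. \emph{J. Econ. Theory} 172, 2017.
\bibitem[HN19]{HN19} S.~Hart, N.~Nisan. Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{J. Econ. Theory} 183, 2019.
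\bibitem[Hua26]{Hua26} Y.~Huang. A Bulow--Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973, 2026.
\bibitem[LPS24]{LPS24} V.~Livanos, K.~Patton, S.~Singla. Improved mechanisms and prophet inequalities for graphical dependencies. \emph{EC}, 2024.
\bibitem[LY13]{LY13} X.~Li, A.~C.-C. Yao. On revenue maximization for selling multiple independently distributed items. \emph{PNAS} 110, 2013.
\bibitem[MS21]{MS21} W.~Ma, D.~Simchi-Levi. Reaping the benefits of bundling under high production costs. \emph{AISTATS}, 2021.
\bibitem[Mye81]{Mye81} R.~B. Myerson. Optimal auction design. \emph{Math. Oper. Res.} 6, 1981.
\bibitem[Rub16]{Rub16} A.~Rubinstein. On the computational complexity of optimal simple mechanisms. \emph{ITCS}, 2016.
\bibitem[SS19]{SS19} N.~Schweizer, N.~Szech. Performance bounds for optimal sales mechanisms beyond the monotone hazard rate condition. \emph{J. Math. Econ.} 82, 2019.
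\bibitem[Yao15]{Yao15} A.~C.-C. Yao. An $n$-to-$1$ bidder reduction for multi-item auctions and its applications. \emph{SODA}, 2015.
\end{thebibliography}

\end{document}
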